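\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Fq}{\mathbb F_q}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Kry}{Kry}
\DeclareMathOperator{\rdeg}{rdeg}
\allowdisplaybreaks

\title{Uniqueness in Simultaneous Rational Function Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v/d$ be a vector of $n$ rational functions whose numerators have degree less than $N$ and whose common denominator has degree less than $D$. Recovering $v/d$ from $f$ of its values, at most $\varepsilon$ of which are wrong, leads to a linear system. Guerrini, Lebreton and Zappatore conjectured that this system determines almost every $v/d$ when it has one more unknown than equations, both for arbitrary moduli without errors and for evaluations with errors. We settle the two conjectures by finding exactly the parameters for which they hold. For each individual $v/d$, we express the number of values required in terms of its minimal indices. It follows that $N+\varepsilon+\max\{D-1,(D-1+\varepsilon)/n\}$ values suffice for every $v/d$ and almost all errors, and that this bound is sharp. Over a finite field, we also compute the probability of success.
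\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field and $n$ a positive integer. For an integer $m$, write $P_m$ for the space of polynomials in $K[x]$ of degree less than $m$, so that $P_m=0$ when $m\leq 0$. A statement holds for \emph{almost all} points of a vector space if it holds wherever some nonzero polynomial does not vanish. Our subject is the following linear system.

\begin{Def}
\label{def:srfr}
Let $a_1,\ldots,a_n\in K[x]$ be monic of degrees $f_1,\ldots,f_n$. Let $D,N_1,\ldots,N_n$ be positive integers with $N_i\leq f_i$, and let $\varepsilon\geq 0$ be an integer. For $u\in K[x]^n$, denote by $S_\varepsilon(u)$ the space of all
$$
(\psi,\varphi_1,\ldots,\varphi_n)\in P_{D+\varepsilon}\times P_{N_1+\varepsilon}\times\cdots\times P_{N_n+\varepsilon}
$$
such that $\varphi_i\equiv\psi u_i \pmod{a_i}$ for $1\leq i\leq n$. The solution is said to be \emph{unique} if $S_\varepsilon(u)$ generates a $K[x]$-module of rank one.
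\end{Def}

Suppose $d\in P_D$ is prime to every $a_i$ and $u_i\equiv v_i/d\pmod{a_i}$ with $v_i\in P_{N_i}$. Then $(d,v)\in S_0(u)$, and if the solution is unique, any nonzero element of $S_0(u)$ reveals $v/d$. This procedure is called simultaneous rational function reconstruction. It is the last step in solving a linear system over $K[x]$ by evaluation and interpolation, where the cost grows with the degrees $f_i$. Treating the coordinates separately requires $f_i\geq N_i+D-1$. On the other hand, the system in Definition~\ref{def:srfr} already has just one more unknown than equations when $\varepsilon=0$ and
\begin{equation}
\label{eq:square}
f_1+\cdots+f_n=N_1+\cdots+N_n+D-1.
\end{equation}
Olesh and Storjohann \cite{OS}, using an argument of Cabay \cite{Cabay}, proved uniqueness at this threshold for solutions of linear systems with certain degrees. Guerrini, Lebreton and Zappatore \cite[Thm.~2.4]{GLZ} proved it for almost all $u$, under the standing hypotheses $N_i<f_i$ and $D<\max_i f_i$. This does not cover the instances that arise in practice, since a general $u$ need not be of the form $v/d$. They conjectured \cite[Conj.~2.5]{GLZ} that \eqref{eq:square} also gives uniqueness for $u=v/d$ and almost all $(d,v)$.

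The parameter $\varepsilon$ accounts for errors. Let all $N_i$ equal $N$, and let all $a_i$ equal a product of $f$ distinct linear factors $x-\alpha_j$. Suppose that $u(\alpha_j)$ differs from $v(\alpha_j)/d(\alpha_j)$ for at most $\varepsilon$ indices $j$. If $\Lambda$ is the product of the corresponding factors, then $(\Lambda d,\Lambda v)\in S_\varepsilon(u)$. The solution is always unique when $f\geq N+D-1+2\varepsilon$; see \cite{BK,KPSW}. The case $D=1$ is the decoding of interleaved Reed--Solomon codes, where fewer points suffice for almost all errors \cite{BKY,SSB}. Guerrini, Lebreton and Zappatore \cite{GLZ19,GLZ20} extended this to rational functions by showing that
\begin{equation}
\label{eq:old}
f\geq N+\varepsilon+(D-1)+\frac{\varepsilon}{n}
\end{equation}
suffices for every $v/d$ and almost all errors. Versions with multiple points and poles, along with finer estimates for the probability of failure, appear in \cite{GLLZ,AGL}. Counting unknowns suggests the smaller value
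\begin{equation}
\label{eq:ideal}
f=N+\varepsilon+\frac{D-1+\varepsilon}{n}.
\end{equation}
The second conjecture \cite[Conj.~2.9]{GLZ} asserts that, for $0<N,D,\varepsilon<f$, this value gives uniqueness for almost all $(d,v)$ and almost all errors with a prescribed support.

We settle both conjectures over an arbitrary field. The first holds (Corollary~\ref{cor:first}) if and only if
$$
\sum_{i\in I}(f_i-N_i)<\deg\lcm(a_i:i\in I)
$$
for every nonempty set of indices $I$. In particular, it is true whenever the moduli have the same degree, but it can fail otherwise. The second holds (Corollary~\ref{cor:second}) if and only if $D+\varepsilon\leq f$.

The proofs turn uniqueness into the question of whether a Krylov subspace of a cyclic operator is the whole space. In Section~\ref{sec:errors}, this yields a criterion for each individual $v/d$, with multiple points and poles permitted. As a consequence (Corollary~\ref{cor:all}), the bound \eqref{eq:old} can be lowered for \emph{every} $v/d$ to
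\begin{equation}
\label{eq:new}
f\geq N+\varepsilon+\max\left\{D-1,\ \frac{D-1+\varepsilon}{n}\right\},
\end{equation}
and no further. Thus each of the first $(n-1)(D-1)$ errors costs a single extra evaluation, just as it would if its position were known. The last section concerns finite fields, where we count the errors that are corrected and bound the proportion of exceptional inputs.

\section{Solutions and Krylov Subspaces}
\label{sec:krylov}

For $g\in K(x)$, let $\res(g)$ denote the coefficient of $x^{-1}$ in the expansion of $g$ in $K((x^{-1}))$. The degree of a rational function is the degree of its numerator minus that of its denominator. Thus $\res(g)=0$ if $g$ is a polynomial or if $\deg g\leq -2$. For a nonzero polynomial $B$, the formula $(g,h)\mapsto\res(gh/B)$ defines a symmetric bilinear form on $K[x]/(B)$. Orthogonality will always refer to this form.

The next lemma is a form of the classical duality between simultaneous Pad\'e and Hermite--Pad\'e approximation; see Mahler \cite{Mahler}, and Rosenkilde and Storjohann \cite{RS} for its algorithmic use.

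\begin{Lem}
\label{lem:dual}
Let $\deg B=b$ and $0\leq m\leq b$. The remainder of $g\in K[x]$ modulo $B$ lies in $P_m$ if and only if $\res(tg/B)=0$ for all $t\in P_{b-m}$. In particular, the form on $K[x]/(B)$ is nondegenerate.
\end{Lem}
\begin{proof}
We may replace $g$ by its remainder. Then $\deg g<m$ if and only if the coefficients of $x^{-1},\ldots,x^{-(b-m)}$ in $g/B$ vanish. The last assertion is the case $m=0$.
\end{proof}

\begin{Def}
Let $y=(y_k)$ be a tuple of polynomials and $m=(m_k)$ a tuple of integers of the same length. Define
$$
\Kry_B(y;m)=\sum_k P_{m_k}y_k\subseteq K[x]/(B),
$$
and let $\delta_B(y;m)$ be the codimension of this subspace. We call $y$ \emph{unimodular} modulo $B$ if $B$ and the $y_k$ together have no common factor.
\end{Def}

Thus $\Kry_B(y;m)$ is a truncated Krylov subspace for the operator of multiplication by $x$. The following proposition moves the problem from the moduli $a_i$ to the denominator and the errors.

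\begin{Prop}
\label{prop:transfer}
Suppose that $c_i=f_i-N_i-\varepsilon\geq 0$ for $1\leq i\leq n$. Let $d$ have degree $D-1$ and be prime to every $a_i$, and let $\Lambda$ be a common divisor of the $a_i$ of degree $e\leq\varepsilon$. Suppose
\begin{equation}
\label{eq:word}
u_i\equiv\frac{v_i}{d}+\frac{a_i}{\Lambda}\,\eta_i\pmod{a_i},
\end{equation}
where $v_i\in P_{N_i}$ and $\eta_i\in K[x]$. Choose $s_i$ with $a_is_i\equiv v_i\pmod d$ and put $y_i=d\eta_i-\Lambda s_i$. Then
$$
\dim S_\varepsilon(u)=\varepsilon-e+1+\delta_{d\Lambda}(y;c).
$$
\end{Prop}
\begin{proof}
A solution is determined by $\psi$ because $N_i+\varepsilon\leq f_i$. By Lemma~\ref{lem:dual}, a polynomial $\psi\in P_{D+\varepsilon}$ extends to a solution if and only if $\res(t\psi u_i/a_i)=0$ for all $i$ and all $t\in P_{c_i}$.

The polynomial $(v_i-a_is_i)/d$ represents $v_i/d$ modulo $a_i$. Therefore
$$
\frac{u_i}{a_i}\equiv\frac{v_i}{da_i}-\frac{s_i}{d}+\frac{\eta_i}{\Lambda}=\frac{v_i}{da_i}+\frac{y_i}{d\Lambda}\pmod{K[x]}.
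$$
The degree of $t\psi v_i/(da_i)$ is at most
$$
(c_i-1)+(D+\varepsilon-1)+(N_i-1)-(D-1)-f_i=-2,
$$
so $\res(t\psi u_i/a_i)=\res\big(t\psi y_i/(d\Lambda)\big)$. Hence $\psi$ extends to a solution exactly when its class modulo $d\Lambda$ is orthogonal to $\Kry_{d\Lambda}(y;c)$. The reduction map $P_{D+\varepsilon}\to K[x]/(d\Lambda)$ is onto with kernel of dimension $\varepsilon-e+1$, and the formula follows.
\end{proof}

\section{Reconstruction without Errors}
\label{sec:noerrors}

Here $\varepsilon=0$ and $c_i=f_i-N_i$. The moduli are arbitrary and may have repeated or common factors. We write $S_0(v/d)$ for $S_0(u)$ when $u_i\equiv v_i/d\pmod{a_i}$. Observe that almost all $(d,v)\in P_D\times\prod_iP_{N_i}$ satisfy
\begin{equation}
\label{eq:general}
\deg d=D-1,\qquad \gcd(d,a_1\cdots a_n)=1,\qquad\gcd(d,v_1)=1,
\end{equation}
since these conditions amount to the nonvanishing of a leading coefficient and two resultants.

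\begin{Def}
For a monic polynomial $a$, let $V(a)=\{g/a:g\in P_{\deg a-1}\}$. For $I\subseteq\{1,\ldots,n\}$, put $a_I=\lcm(a_i:i\in I)$. Let $\kappa(I)$ be the number of connected components of the graph on $I$ in which $i$ and $j$ are adjacent when $\gcd(a_i,a_j)\neq1$. Define
$$
\rho=\min_{I}\Big(\deg a_I-\kappa(I)+\sum_{i\notin I}c_i\Big),
$$
where $a_\emptyset=1$ and $\kappa(\emptyset)=0$.
\end{Def}

\begin{Lem}
\label{lem:sum}
For each $I$, we have $\dim\sum_{i\in I}V(a_i)=\deg a_I-\kappa(I)$.
\end{Lem}
\begin{proof}
The space $V(a)$ consists of the rational functions of degree at most $-2$ whose denominator divides $a$. Hence $V(a)\cap V(b)=V(\gcd(a,b))$. Also, $\dim V(a)=\deg a-1$ when $a\neq1$. If $\gcd(a,b)\neq 1$, a comparison of dimensions now gives $V(a)+V(b)=V(\lcm(a,b))$. By induction, the sum over a connected component $J$ of $I$ is $V(a_J)$. The polynomials $a_J$ for distinct components are pairwise coprime, so the sum of the spaces $V(a_J)$ is direct by the uniqueness of partial fractions.
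\end{proof}

We will use Rado's theorem on independent transversals, in the defect form due to Perfect.

\begin{Thm}
\label{thm:rado}
Let $V_1,\ldots,V_n$ be finite-dimensional subspaces of a vector space and let $c_1,\ldots,c_n$ be nonnegative integers. The largest dimension of $W_1+\cdots+W_n$, over all subspaces $W_i\subseteq V_i$ with $\dim W_i\leq c_i$, is
$$
\min_I\Big(\dim\sum_{i\in I}V_i+\sum_{i\notin I}c_i\Big).
$$
\end{Thm}
\begin{proof}
Apply \cite{Rado,Perfect} to the family consisting of $c_i$ copies of a basis of $V_i$ for each $i$.
\end{proof}

The subspaces available to us have the special form $P_{c_i}v_i/a_i$. The next two lemmas show that nothing is lost by this restriction.

\begin{Lem}
\label{lem:points}
Let $K$ be infinite, let $Y\subseteq K[x]$ be a finite-dimensional subspace and let $m\geq0$. There is a monic polynomial $g$ of degree $m$ such that the image of $Y$ in $K[x]/(g)$ has dimension $\min\{m,\dim Y\}$.
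\end{Lem}
\begin{proof}
Choose distinct roots of $g$ one at a time. As long as some nonzero element of $Y$ vanishes at all the roots chosen so far, take the next root to be a point where that element does not vanish. Each such choice increases the dimension of the image by one.
\end{proof}

\begin{Lem}
\label{lem:max}
Let $U(v)=\sum_iP_{c_i}v_i/a_i$ for $v\in\prod_iP_{N_i}$. Then $\dim U(v)\leq\rho$. If $K$ is infinite, equality holds for some $v$.
\end{Lem}
\begin{proof}
Each $P_{c_i}v_i/a_i$ is a subspace of $V(a_i)$ of dimension at most $c_i$. The inequality follows from Lemma~\ref{lem:sum} and Theorem~\ref{thm:rado}, which also provide subspaces $W_i\subseteq V(a_i)$ with $\dim W_i\leq c_i$ and $\dim\sum_iW_i=\rho$. It is enough to show that any one $W_i$ can be replaced by a space $P_{c_i}v_i/a_i$ without lowering the dimension of the sum.

Let $Y=\sum_{j\neq i}W_j$ and let $\ell$ be the dimension of $Y'=a_i\,(Y\cap V(a_i))\subseteq P_{f_i-1}$. Then
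$$
\dim(Y+W_i)-\dim Y\leq\min\{c_i,\ f_i-1-\ell\}.
$$
Let $v_i$ be the polynomial of degree $N_i-1$ given by Lemma~\ref{lem:points} for $Y'$. The multiples of $v_i$ in $P_{f_i-1}$ form the space $P_{c_i}v_i$, which therefore meets $Y'$ in dimension $\max\{0,\ell-N_i+1\}$. Consequently
$$
\dim(Y+P_{c_i}v_i/a_i)-\dim Y=c_i-\max\{0,\ell-N_i+1\}=\min\{c_i,\ f_i-1-\ell\},
$$
as required.
\end{proof}

\begin{Thm}
\label{thm:generic}
For almost all $(d,v)\in P_D\times\prod_iP_{N_i}$, we have
$$
\dim S_0(v/d)=\max\{1,\ D-\rho\}.
$$
\end{Thm}
\begin{proof}
Let $M=\lcm(a_1,\ldots,a_n)$ and fix an integer $L\geq\max\{\deg M,D\}$. Consider the map
$$
\theta\colon P_{L-D+1}\times\prod_iP_{c_i}\to P_L,\qquad (t_0,\ldots,t_n)\mapsto t_0d+\sum_it_iv_i\frac{M}{a_i}.
$$
The entries of its matrix are linear forms over $K$ in the coefficients of $d$ and $v$. When $\deg d=D-1$, the cokernel of $\theta$ is the quotient of $K[x]/(d)$ by the image of $M\,U(v)$. Its dimension is at least $\max\{0,D-1-\rho\}$ by Lemma~\ref{lem:max}. By Lemmas~\ref{lem:max} and~\ref{lem:points}, this value is attained by some $(d,v)$ over the algebraic closure of $K$. Some minor of the corresponding size is therefore a nonzero polynomial over $K$, and the value is attained for almost all $(d,v)$.

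Now assume \eqref{eq:general} and apply Proposition~\ref{prop:transfer} with $\Lambda=1$ and $\eta=0$. This gives $\dim S_0(v/d)=1+\delta_d(s;c)$. The polynomial $M$ is invertible modulo $d$, and $Ms_i\equiv v_iM/a_i\pmod d$. Hence $\delta_d(s;c)$ is the dimension of the cokernel of $\theta$.
\end{proof}

\begin{Cor}
\label{cor:first}
Assume \eqref{eq:square}. If
\begin{equation}
\label{eq:hall}
\sum_{i\in I}(f_i-N_i)<\deg a_I\qquad\text{for every nonempty } I\subseteq\{1,\ldots,n\},
\end{equation}
then the solution for $u=v/d$ is unique for almost all $(d,v)$. Otherwise it fails to be unique for almost all $(d,v)$. Condition \eqref{eq:hall} holds if $f_i\geq D$ for all $i$, and also if the moduli are pairwise coprime.
\end{Cor}
\begin{proof}
Under \eqref{eq:general}, a solution that is proportional to $(d,v)$ over $K(x)$ is a constant multiple of it. Thus uniqueness means that $\dim S_0(v/d)=1$. Since $\sum_ic_i=D-1$, Theorem~\ref{thm:generic} gives this dimension exactly when
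$$
\sum_{i\in I}c_i\leq\deg a_I-\kappa(I)\qquad\text{for all } I.
$$
These inequalities imply \eqref{eq:hall}, and they are recovered by summing \eqref{eq:hall} over the components of $I$. If $f_i\geq D$ for all $i$, then $\sum_{i\in I}c_i\leq D-1<\deg a_I$ for nonempty $I$. If the moduli are pairwise coprime, then $\deg a_I=\sum_{i\in I}f_i$.
\end{proof}

\begin{Rem}
The hypotheses of \cite{GLZ} do not imply \eqref{eq:hall}. Take $(a_1,a_2,a_3)=(x^2,x^2,x^5)$, $(N_1,N_2,N_3)=(1,1,4)$ and $D=4$. Then \eqref{eq:square} holds, while \eqref{eq:hall} fails for $I=\{1,2\}$. Here every $\psi\in x^2P_2$ satisfies the first two congruences with $\varphi_1=\varphi_2=0$, and the third imposes only one linear condition. This leaves a nonzero solution besides the multiples of $(d,v)$.
\end{Rem}

\section{Minimal Indices and Errors}
\label{sec:errors}

From now on all the moduli equal a single monic polynomial $a$ of degree $f$, which need not be squarefree. It is convenient to treat the denominator like the other coordinates. Put $N_0=D$. An \emph{input} is a column vector
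$$
w=(w_0,\ldots,w_n)=(d,v_1,\ldots,v_n)\in P_{N_0}\times\cdots\times P_{N_n}
$$
whose entries have no common factor. Its \emph{defect} is $\nu=\min_i(N_i-1-\deg w_i)$.

\begin{Def}
A \emph{received word} is a vector $\omega\in K[x]^{n+1}$ that is unimodular modulo $a$. Let $S_\varepsilon(\omega)$ be the space of all $z\in\prod_{i=0}^nP_{N_i+\varepsilon}$ such that $z\equiv h\omega\pmod a$ for some $h\in K[x]$. The \emph{error locator} of $\omega$ with respect to $w$ is
$$
\Lambda=\frac{a}{\gcd(a,\ w_i\omega_j-w_j\omega_i\ :\ 0\leq i,j\leq n)}.
$$
\end{Def}

For $\omega=(1,u)$ we recover the space $S_\varepsilon(u)$, and uniqueness is defined as before. The general case allows poles, both in $v/d$ and in the received values. When $d$ is prime to $a$, the words $(1,u)$ with locator $\Lambda$ are those of the form \eqref{eq:word} with $\eta$ unimodular modulo $\Lambda$. We then call $\eta\in(K[x]/(\Lambda))^n$ the \emph{error}. If $a$ has distinct roots, the error made at a root $\alpha$ of $\Lambda$ is a fixed nonzero multiple of $\eta(\alpha)$.

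We write $e=\deg\Lambda$ and always assume that $e\leq\varepsilon$. Then $\Lambda w$ is a solution, as we verify below. If $N_i+\varepsilon>f$ for some $i$, so is the vector with $a$ in position $i$ and zeros elsewhere. Uniqueness then fails for every $w$ with at least two nonzero entries. Accordingly, unless stated otherwise, we assume that
\begin{equation}
\label{eq:c}
c_i:=f-\varepsilon-N_i\geq0\qquad(0\leq i\leq n).
\end{equation}

A \emph{syzygy} of $w$ is a row vector $p\in K[x]^{n+1}$ with $pw=0$. For any row vector $p$, put $\rdeg p=\max_i(\deg p_i+N_i)$.

\begin{Prop}
\label{prop:forney}
The module of syzygies of $w$ has a basis $R_1,\ldots,R_n$ such that
$$
\rdeg\sum_kt_kR_k=\max_k\,(\deg t_k+\rdeg R_k)\qquad\text{for all } t_1,\ldots,t_n\in K[x].
$$
\end{Prop}
\begin{proof}
This is the predictable degree property of a reduced basis. See Forney \cite{Forney}, or \cite[Sec.~3.1]{GLZ} for the version with shifted degrees.
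\end{proof}

\begin{Def}
The integers $r_k=\rdeg R_k$ are the \emph{minimal indices} of $w$. We put $m_k=f-\varepsilon-r_k$, and let $R$ be the matrix with rows $R_1,\ldots,R_n$.
\end{Def}

For each integer $\ell$, the syzygies in $\prod_iP_{\ell-N_i}$ are precisely the vectors $tR$ with $t\in\prod_kP_{\ell-r_k}$. In particular, the minimal indices do not depend on the basis, apart from their order.

\begin{Lem}
\label{lem:indices}
We have $\sum_kr_k=\sum_{i=0}^nN_i-1-\nu$, and therefore
\begin{equation}
\label{eq:summ}
\sum_{k=1}^nm_k=\sum_{i=0}^nc_i-(f-\varepsilon-1)+\nu.
\end{equation}
If $w$ has $n$ linearly independent syzygies $p$ over $K(x)$ with $\rdeg p\leq r$, then $r_k\leq r$ for all $k$.
\end{Lem}
\begin{proof}
The map $p\mapsto pw$ sends $\prod_iP_{\ell-N_i}$ into $P_{\ell-\nu-1}$, and it is onto for large $\ell$. Indeed, division by an entry $w_i$ of degree $N_i-1-\nu$ leaves a remainder of bounded degree, and all such remainders lie in the image for large $\ell$ by B\'ezout's identity. Computing the dimension of the kernel gives
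$$
\sum_k(\ell-r_k)=\sum_i(\ell-N_i)-(\ell-\nu-1),
$$
which proves the first assertion. For the last one, a syzygy $p$ with $\rdeg p\leq r$ involves only those $R_k$ with $r_k\leq r$.
\end{proof}

Choose a row vector $R_0$ with $R_0w=1$. Then $R_0,R_1,\ldots,R_n$ is a basis of $K[x]^{n+1}$, so the matrix $Q$ with these rows is invertible over $K[x]$. It sends $w$ to $(1,0,\ldots,0)$. Since $Q$ preserves the ideal generated by the $2\times2$ minors of $(w,\omega)$, the greatest common divisor of $a$ and the entries of $R\omega$ is $a/\Lambda$. Thus
$$
R\omega=\frac{a}{\Lambda}\,y
$$
with $y$ unimodular modulo $\Lambda$. We call $y\in(K[x]/(\Lambda))^n$ the \emph{syndrome} of $\omega$. Moreover,
\begin{equation}
\label{eq:agree}
\omega\equiv (R_0\omega)\,w\pmod{a/\Lambda},
\end{equation}
and $R_0\omega$ is invertible modulo $a/\Lambda$ because $\omega$ is unimodular. It follows that $\Lambda w$ is a multiple of $\omega$ modulo $a$, as claimed earlier.

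\begin{Thm}
\label{thm:dimension}
Let $\omega$ have error locator $\Lambda$ and syndrome $y$ with respect to $w$. Then
$$
\dim S_\varepsilon(\omega)=(\varepsilon-e+\nu+1)+\sum_{k=1}^n\max\{0,-m_k\}+\delta_\Lambda(y;m).
$$
The solution is unique if and only if $m_k\geq0$ for all $k$ and $\delta_\Lambda(y;m)=0$. In that case $S_\varepsilon(\omega)=P_{\varepsilon-e+\nu+1}\,\Lambda w$.
\end{Thm}
\begin{proof}
Since $\omega$ is unimodular and \eqref{eq:c} holds, solutions correspond bijectively to those $h\in K[x]/(a)$ for which the remainder of each $h\omega_i$ lies in $P_{N_i+\varepsilon}$. By Lemma~\ref{lem:dual}, these $h$ form the orthogonal complement of $\Kry_a(\omega;c)$. Hence
$$
\dim S_\varepsilon(\omega)=f-\sum_{i=0}^nc_i+\dim Z,\qquad Z=\Big\{p\in\prod_{i=0}^nP_{c_i}:\ p\,\omega\equiv0\pmod a\Big\}.
$$
If $p\in Z$, then $pw$ is divisible by $a/\Lambda$, by \eqref{eq:agree}. But $\deg(pw)\leq f-\varepsilon-2<f-e$, so $pw=0$. Thus $Z$ consists of the vectors $tR$ with $t\in\prod_kP_{m_k}$ and $\sum_kt_ky_k\equiv0\pmod\Lambda$. This gives
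$$
\dim Z=\sum_k\max\{0,m_k\}-e+\delta_\Lambda(y;m),
$$
and the formula follows from \eqref{eq:summ}.

The space $S_\varepsilon(\omega)$ contains $P_{\varepsilon-e+\nu+1}\,\Lambda w$. It remains to show that this subspace contains every solution proportional to $w$ over $K(x)$. Such a solution equals $gw$ for a polynomial $g$, since the entries of $w$ have no common factor. Applying $R$ to a congruence $gw\equiv h\omega\pmod a$ gives $hy\equiv0\pmod\Lambda$, so $\Lambda$ divides $h$. Then $gw\equiv0\pmod\Lambda$, so $\Lambda$ divides $g$. Finally, the degree bounds give $\deg g\leq\varepsilon+\nu$.
\end{proof}

\begin{Def}
Given $f$, $\varepsilon$ and $e$, an input is \emph{admissible} if
$$
f\geq\varepsilon+\max\Big\{r_1,\ \ldots,\ r_n,\ \frac{r_1+\cdots+r_n+e}{n}\Big\}.
$$
Equivalently, all $m_k$ are nonnegative and $\sum_km_k\geq e$.
\end{Def}

\begin{Cor}
\label{cor:criterion}
Fix an input $w$ and a monic divisor $\Lambda$ of $a$ of degree $e\leq\varepsilon$. If $w$ is not admissible, then no received word with locator $\Lambda$ has a unique solution. If $w$ is admissible, then the solution is unique for almost all syndromes $y$. When $d$ is prime to $a$, the same holds for almost all errors $\eta$.
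\end{Cor}
\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:dimension}. Suppose $w$ is admissible. For $y_k=x^{m_1+\cdots+m_{k-1}}$, the space $\sum_kP_{m_k}y_k$ contains $P_e$. Hence some $e\times e$ minor of the map $t\mapsto\sum_kt_ky_k\bmod\Lambda$ is a nonzero polynomial in the coefficients of $y$, and $\delta_\Lambda(y;m)=0$ wherever it does not vanish.

If $\omega=(1,u)$ is given by \eqref{eq:word}, then $y\equiv R'\eta\pmod\Lambda$, where $R'$ consists of the last $n$ columns of $R$. The first column of $Q^{-1}$ is $w$, so $\det R'=d\det Q$ by Cramer's rule. Thus $\eta\mapsto y$ is an automorphism of the module $(K[x]/(\Lambda))^n$.
\end{proof}

Note that admissibility depends on $a$ and $\Lambda$ only through their degrees. We apply the criterion first to all inputs, and then to almost all of them.

\begin{Cor}
\label{cor:all}
Let $N_1=\cdots=N_n=N$. If \eqref{eq:new} holds, then every input with $d\neq0$ is admissible for every $e\leq\varepsilon$. If \eqref{eq:new} fails, then for $w=(1,x^{N-1},0,\ldots,0)$ no received word with a locator of degree $\varepsilon$ has a unique solution.
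\end{Cor}
\begin{proof}
The bound \eqref{eq:new} implies \eqref{eq:c}. The relations $v_i\cdot d-d\cdot v_i=0$ give $n$ independent syzygies $p$ with $\rdeg p\leq N+D-1$. By Lemma~\ref{lem:indices}, we have $r_k\leq N+D-1$ and $\sum_kr_k\leq nN+D-1$, so the input is admissible.

For the second assertion we may assume \eqref{eq:c}, since the given $w$ has two nonzero entries. Its syzygies have a basis consisting of $(x^{N-1},-1,0,\ldots,0)$ and the last $n-1$ unit vectors. These have disjoint supports, so the minimal indices are $N+D-1,N,\ldots,N$. Admissibility with $e=\varepsilon$ is then the same as \eqref{eq:new}.
\end{proof}

\begin{Cor}
\label{cor:system}
Let $N_1=\cdots=N_n=N$. Suppose the input satisfies $Av=db$, where $A\in K[x]^{n\times n}$ is nonsingular and $b\in K[x]^n$ is nonzero. Then it is admissible for every $e\leq\varepsilon$ provided that
$$
f\geq\varepsilon+\max\Big\{N+\deg A,\ D+\deg b,\ N+\frac{D-1+\varepsilon}{n}\Big\}.
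$$
\end{Cor}
\begin{proof}
The rows of the matrix $(-b\mid A)$ are $n$ independent syzygies. Apply Lemma~\ref{lem:indices}.
\end{proof}

The corresponding bound in \cite{GLZ20} is $\varepsilon+\max\{N+\deg A,\ D+\deg b\}+\lceil\varepsilon/n\rceil$. Since $d$ divides $\det A$, one may always take $D-1\leq n\deg A$, and the bound in Corollary~\ref{cor:system} is then never larger.

\begin{Lem}
\label{lem:onto}
Let $L=f-\varepsilon-1$ and suppose $\sum_{i=0}^nc_i\geq L+e$. Every input with $\sum_{i=0}^nP_{c_i}w_i=P_L$ is admissible.
\end{Lem}
\begin{proof}
The kernel of the surjection $p\mapsto pw$ from $\prod_iP_{c_i}$ to $P_L$ has dimension $\sum_k\max\{0,m_k\}$. Hence $\sum_k\max\{0,m_k\}=\sum_ic_i-L$, which is at most $\sum_km_k$ by \eqref{eq:summ}. It follows that every $m_k$ is nonnegative and that $\sum_km_k=\sum_ic_i-L\geq e$.
\end{proof}

\begin{Thm}
\label{thm:genericerrors}
Let $\Lambda$ be a monic divisor of $a$ of degree $e\leq\varepsilon$, and do not assume \eqref{eq:c}. If
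\begin{equation}
\label{eq:threshold}
f\geq\varepsilon+\max\Big\{N_0,\ \ldots,\ N_n,\ \frac{N_0+\cdots+N_n-1+e}{n}\Big\},
\end{equation}
then for almost all $(d,v)$, the solution is unique for almost all errors with locator $\Lambda$. Otherwise, for almost all $(d,v)$, it is unique for no such error.
\end{Thm}
\begin{proof}
We may restrict to those $(d,v)$ that satisfy \eqref{eq:general} and have $v_1\neq0$. They are inputs of defect zero. Put $L=f-\varepsilon-1$. Condition \eqref{eq:threshold} says that \eqref{eq:c} holds and that $\sum_ic_i\geq L+e$. We have seen that uniqueness fails without \eqref{eq:c}. If \eqref{eq:c} holds but $\sum_ic_i<L+e$, then $\sum_km_k<e$ by \eqref{eq:summ}, and the input is not admissible.

Now assume \eqref{eq:threshold}. Let $j$ be the least index with $c_0+\cdots+c_j\geq L$. Put $w_i=x^{c_0+\cdots+c_{i-1}}$ for $i<j$, put $w_j=x^{L-c_j}$, and put $w_i=0$ for $i>j$. Then $\deg w_i\leq L-c_i=N_i-1$ for all $i$, and the spaces $P_{c_i}w_i$ together contain every monomial of degree less than $L$. Thus the map $p\mapsto pw$ from $\prod_iP_{c_i}$ to $P_L$ is onto for this $w$. Surjectivity is guaranteed by the nonvanishing of a minor, so the map is onto for almost all $w$. The theorem follows from Lemma~\ref{lem:onto} and Corollary~\ref{cor:criterion}.
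\end{proof}

\begin{Cor}
\label{cor:second}
Let $N_1=\cdots=N_n=N$, let $f$ be given by \eqref{eq:ideal}, and fix a locator of degree at most $\varepsilon$. The solution is unique for almost all $(d,v)$ and almost all errors if $D+\varepsilon\leq f$. If $D+\varepsilon>f$, it is never unique when $d$ and $v$ are nonzero.
\end{Cor}
\begin{proof}
Equation \eqref{eq:ideal} implies every inequality in \eqref{eq:threshold} except $f\geq\varepsilon+N_0$. When this one fails, $(a,0,\ldots,0)$ is a solution.
\end{proof}

\begin{Rem}
For $\varepsilon\geq1$, the condition $D+\varepsilon\leq f$ follows from \eqref{eq:ideal} whenever $D\leq N+1$. It does not follow from the hypotheses of \cite[Conj.~2.9]{GLZ}, as the parameters $(n,N,D,\varepsilon,f)=(2,1,5,2,6)$ show.
\end{Rem}

\section{Counting over Finite Fields}
\label{sec:count}

Let $K=\Fq$. A nonzero polynomial of large degree can vanish at most points over $\Fq$, so the preceding results call for quantitative versions. We first count the syndromes that lead to a unique solution when the errors occur at distinct points.

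For a tuple $m=(m_1,\ldots,m_n)$ of nonnegative integers, let $\ell_j$ be the number of entries that are at most $j$. If some entry equals $j\geq 1$, let $m^{(j)}$ be obtained by lowering one such entry to $j-1$. Define polynomials $F(m;e)$ in $q$ by $F(m;0)=1$ and
\begin{equation}
\label{eq:recursion}
F(m;e)=\sum_{j}\big(q^{\ell_j}-q^{\ell_{j-1}}\big)\,F(m^{(j)};e-1)\qquad(e\geq1),
\end{equation}
where $j$ runs over the distinct positive entries of $m$. Closely related counts of Krylov subspaces for diagonal operators were obtained by Bender, Coley, Robbins and Rumsey \cite{BCRR} and by Prasad and Ram \cite{PR}.

\begin{Prop}
\label{prop:recursion}
Let $\Lambda=(x-\alpha_1)\cdots(x-\alpha_e)$ with distinct $\alpha_i\in\Fq$. The number of $y\in(\Fq[x]/(\Lambda))^n$ with $\delta_\Lambda(y;m)=0$ is $F(m;e)$.
\end{Prop}
\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Identify $y$ with the list of vectors $y(\alpha_1),\ldots,y(\alpha_e)\in\Fq^n$. Then $\delta_\Lambda(y;m)=0$ if and only if the functionals
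$$
\lambda_i(t)=\sum_kt_k(\alpha_i)\,y_k(\alpha_i)\qquad(1\leq i\leq e)
$$
are linearly independent on $\prod_kP_{m_k}$.

Write $\beta=y(\alpha_1)$. We have $\lambda_1\neq0$ exactly when $\beta\neq0$ and $j=\max\{m_k:\beta_k\neq0\}$ is positive. There are $q^{\ell_j}-q^{\ell_{j-1}}$ vectors $\beta$ with a given value $j\geq1$. Fix one, and choose $k$ with $\beta_k\neq0$ and $m_k=j$. Since $m_l\leq j$ whenever $\beta_l\neq0$, the kernel of $\lambda_1$ is parametrized bijectively by
$$
t_l\in P_{m_l}\quad(l\neq k),\qquad t_k=(x-\alpha_1)t'-\sum_{l\neq k}\frac{\beta_l}{\beta_k}\,t_l\quad(t'\in P_{j-1}).
$$
On this kernel, for $i\geq2$,
$$
\lambda_i(t)=t'(\alpha_i)\,(\alpha_i-\alpha_1)\,y_k(\alpha_i)+\sum_{l\neq k}t_l(\alpha_i)\Big(y_l(\alpha_i)-\frac{\beta_l}{\beta_k}\,y_k(\alpha_i)\Big).
$$
These are functionals of the original kind for the tuple $m^{(j)}$, after an invertible linear change of each vector $y(\alpha_i)$. By induction, they are independent for $F(m^{(j)};e-1)$ choices of $y(\alpha_2),\ldots,y(\alpha_e)$. Summing over $\beta$ gives \eqref{eq:recursion}.
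\end{proof}

\begin{Cor}
\label{cor:exact}
Let $a$ be a product of distinct linear factors and let $w$ be an admissible input with $d$ prime to $a$. Suppose that independent, uniformly distributed nonzero error vectors are added at $e$ prescribed roots of $a$. The solution is unique with probability
$$
\frac{F(m;e)}{(q^n-1)^e}\ \geq\ \Big(1-\frac1q\Big)^e.
$$
In particular, the probability does not depend on the evaluation points, and it depends on $w$ only through its minimal indices.
\end{Cor}
\begin{proof}
By the proof of Corollary~\ref{cor:criterion}, the syndrome is uniform among the $(q^n-1)^e$ unimodular vectors. Every $y$ with $\delta_\Lambda(y;m)=0$ is unimodular, so the formula follows from Theorem~\ref{thm:dimension} and Proposition~\ref{prop:recursion}. Keeping only the term $j=\max_km_k$ in \eqref{eq:recursion}, we find by induction that $F(m;e)\geq(q^n-q^{n-1})^e$ whenever $\sum_km_k\geq e$.
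\end{proof}

For the rest of the paper, we assume $n\geq2$ and abbreviate the tuple $(c,\ldots,c)$ to $c$. The next estimate applies to an arbitrary modulus. Its proof is a first moment argument of the kind used for interleaved Reed--Solomon codes in \cite{SSB}.

\begin{Lem}
\label{lem:moment}
Let $B\in\Fq[x]$ have degree $b\leq nc$, and let $y$ be uniform among the unimodular vectors in $(\Fq[x]/(B))^n$. The probability that $\delta_B(y;c)>0$ is at most
$$
\frac{q^{b-nc}}{(q-1)(1-q^{1-n})}.
$$
\end{Lem}
\begin{proof}
Fix a nonzero $h\in\Fq[x]/(B)$ and write $h/B=h'/B'$ in lowest terms, with $b'=\deg B'\geq1$. Then $h$ is orthogonal to $\Kry_B(y;c)$ if and only if $\res(th'y_k/B')=0$ for all $k$ and all $t\in P_c$. If $b'\leq c$, this forces $y\equiv0\pmod{B'}$, which is impossible. If $b'>c$, Lemma~\ref{lem:dual} shows that it holds for exactly $q^{n(b'-c)}$ residues of $y$ modulo $B'$.

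By the Chinese remainder theorem, the residue of $y$ is uniform among the unimodular vectors modulo $B'$. Their number is
$$
q^{nb'}\prod_{\pi\mid B'}\big(1-q^{-n\deg\pi}\big)\geq q^{nb'}(1-q^{1-n}),
$$
since the product over all monic irreducible $\pi$ equals $1-q^{1-n}$. So $h$ is orthogonal to $\Kry_B(y;c)$ with probability at most $q^{-nc}/(1-q^{1-n})$. There are fewer than $q^b/(q-1)$ choices of $h$ up to scalars.
\end{proof}

We now let the numerators vary as well. The denominator may be fixed in advance.

\begin{Thm}
\label{thm:probability}
Let $N_1=\cdots=N_n=N$, assume \eqref{eq:c} and put $c=f-\varepsilon-N$. Fix $d$ of degree $D-1$ prime to $a$, and a monic divisor $\Lambda$ of $a$ of degree $e\leq\varepsilon$. Suppose that $s=nc-(D-1+e)\geq0$.
\begin{enumerate}
\item The proportion of $v\in P_N^n$ for which $(d,v)$ is not an admissible input is at most
$$
q^{1-n}+q^{-n}+\frac{q^{-e-s}}{q-1}.
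$$
\item Suppose $D\leq N+1$. Let $v$ be uniform subject to $\gcd(d,v_1,\ldots,v_n)=1$, and let $\eta$ be an independent uniform error with locator $\Lambda$. The solution fails to be unique with probability at most
$$
\frac{q^{-s}}{(q-1)(1-q^{1-n})}.
$$
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Call $v$ \emph{good} if its entries have no common factor and one of them has degree $N-1$. Let $C_N$ be the number of vectors in $P_N^n$ whose entries have no common factor. Extracting the monic greatest common divisor gives $q^{nN}-1=\sum_{j=0}^{N-1}q^jC_{N-j}$, whence $C_N=(q^{nN}-1)-q(q^{n(N-1)}-1)$ for $N\geq1$. The number of good vectors is therefore $q^n-1$ for $N=1$, and
$$
C_N-C_{N-1}=q^{nN}(1-q^{-n})(1-q^{1-n})
$$
for $N\geq2$. So the proportion of vectors that are not good is at most $q^{1-n}+q^{-n}$.

Put $L=f-\varepsilon-1=N+c-1$. The hypothesis $s\geq0$ says that $c_0+nc\geq L+e$. Suppose $v$ is good but $(d,v)$ is not admissible. By Lemma~\ref{lem:onto}, some nonzero functional $\lambda$ on $P_L$ vanishes on $P_{c_0}d$ and on every $P_cv_i$. We claim that the pairing $(t,g)\mapsto\lambda(tg)$ on $P_c\times P_N$ has rank $c$.

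If not, then $\lambda$ vanishes on $t_0P_N$ for some nonzero $t_0\in P_c$. Let $g\in P_L$. Dividing by an entry $v_i$ of degree $N-1$, we may subtract an element of $P_cv_i$ to arrange that $\deg g<N-1$. As the $v_i$ have no common factor, $g\equiv\sum_it_iv_i\pmod{t_0}$ for some $t_i$ with $\deg t_i<\deg t_0$. The difference $g-\sum_it_iv_i$ has degree less than $N-1+\deg t_0$, so it lies in $t_0P_N$. Thus $\lambda(g)=0$ for all $g$, a contradiction.

The functionals on $P_L$ that vanish on $P_{c_0}d$ form a space of dimension $L-c_0=D-1$. If one of them has a pairing of rank $c$, it vanishes on all the spaces $P_cv_i$ for a proportion $q^{-nc}$ of the vectors $v$. Summing over these functionals up to scalars gives at most $q^{D-1-nc}/(q-1)$, which is the last term of the bound.

(2) The defect is zero, so by Theorem~\ref{thm:dimension} the solution is unique exactly when $\dim S_\varepsilon(u)=\varepsilon-e+1$. By Proposition~\ref{prop:transfer}, this means that $\delta_{d\Lambda}(y;c)=0$, where
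$$
y\equiv-\Lambda a^{-1}v\pmod d,\qquad y\equiv d\eta\pmod\Lambda.
$$
The reduction map $P_N\to\Fq[x]/(d)$ is onto because $N\geq D-1$. Hence $v$ is uniform among the unimodular vectors modulo $d$. Since $d$ is prime to $\Lambda$, the vector $y$ is uniform among the unimodular vectors modulo $d\Lambda$. Now apply Lemma~\ref{lem:moment}.
\end{proof}

At the threshold $s=0$, the probability in the second part has an exact expression. Let $T$ be a linear operator on a space of dimension $nc$ over $\Fq$. An $n$-dimensional subspace $W$ is called $T$-splitting if $W+TW+\cdots+T^{c-1}W$ is the whole space. Denote the number of such subspaces by $\sigma(n,c;T)$. Aggarwal and Ram \cite{AR} showed that this number is determined by the similarity class type of $T$ and is a polynomial in $q$ for each type. They also showed that it equals $q^{n^2(c-1)}$ if $T$ is cyclic and its minimal polynomial is a power of a linear polynomial. Chen and Tseng \cite{CT} computed it when the characteristic polynomial is irreducible.

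\begin{Cor}
\label{cor:splitting}
In Theorem~\ref{thm:probability}(2), suppose $s=0$ and $c\geq1$. Let $T$ be multiplication by $x$ on $\Fq[x]/(d\Lambda)$. The solution is unique with probability
$$
\frac{|\mathrm{GL}_n(\Fq)|\ \sigma(n,c;T)}{q^{n^2c}\prod_{\pi\mid d\Lambda}\big(1-q^{-n\deg\pi}\big)}.
$$
For fixed $n$, this is a rational function of $q$ determined by the degrees and multiplicities of the irreducible factors of $d\Lambda$.
\end{Cor}
\begin{proof}
Since $\deg(d\Lambda)=nc$, we have $\delta_{d\Lambda}(y;c)=0$ if and only if $y$ is an ordered basis of a $T$-splitting subspace. The denominator is the number of unimodular vectors. The operator $T$ is cyclic with minimal polynomial proportional to $d\Lambda$, so its similarity class type is determined by the stated degrees and multiplicities. The last assertion follows from the results of \cite{AR} quoted above.
\end{proof}

\begin{Rem}
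If there are no errors and $d$ is a power of a linear polynomial, the probability in Corollary~\ref{cor:splitting} equals $\prod_{j=1}^{n-1}(1-q^{-j})$. The probability of failure is then at least $1/q$. Thus, for $s=0$, the bound in Theorem~\ref{thm:probability}(2) is asymptotically sharp as $q\to\infty$.
\end{Rem}

\end{document}
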